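\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{crllry}[thrm]{Corollary}
\newtheorem*{rmk}{Remark}
\newtheorem*{qstn}{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{Infinite sequences whose subset sums avoid sums of two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_1<a_2<\dots$ be positive integers. We show that if $a_n\ll n^\beta$ for some $\beta<4+2\sqrt2$, then some sum of distinct terms is a sum of two squares, and that this is false for $\beta=4+2\sqrt2$. This answers a question of Dubickas and \v{S}arka for the sums of two squares. No subset sum of our extremal sequence is powerful, so we also improve the known constructions of sequences whose subset sums avoid squares, perfect powers or powerful numbers.
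\end{abstract}
\maketitle

\section{Introduction}

Our subject is the following problem.

\begin{qstn}
Given a set $\mathcal{B}$ of positive integers, how slowly can an infinite sequence $a_1<a_2<\dots$ of positive integers grow if no sum of distinct terms lies in $\mathcal{B}$?
\end{qstn}

We say that such a sequence \emph{avoids} $\mathcal{B}$, and we write $\beta(\mathcal{B})$ for the infimum of those $\beta$ for which some sequence with $a_n\ll n^\beta$ avoids $\mathcal{B}$. The question was raised by Dubickas and \v{S}arka \cite{DSarka}, who showed that every set of density zero is avoided by some sequence.

For the squares this is the infinite version of a problem of Erd\H{o}s. Nguyen and Vu \cite{NV} proved that a subset of $\{1,\dots,N\}$ with no square subset sum has at most $N^{1/3}(\log N)^{O(1)}$ elements. Hence
\begin{equation}\label{eq:Three}
\beta(\mathcal{B})\ge 3\qquad\text{whenever $\mathcal{B}$ contains the positive squares.}
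\end{equation}
The exponent $1/3$ is correct in the finite problem; see \cite{AF,Powers} for this and for higher powers. Much less is known about infinite sequences. Luca \cite{Luca} constructed a very rapidly growing sequence avoiding the perfect powers, and Dubickas and \v{S}arka \cite{DSarka} did so with $a_n\ll_\epsilon(1+\epsilon)^n$. Dubickas and Stankevi\v{c}ius \cite{DStank} then avoided all powerful numbers with a sequence of polynomial growth (their exponent, which we quote from memory, is $12$).

One difficulty is that the subset sums of such sparse sequences have little visible structure. They contain an infinite arithmetic progression when $a_n\le cn^2$ for a small constant $c$, by work of Szemer\'edi and Vu \cite{SV}, but this can fail for every exponent larger than $2$, as the sum-free sets of \L{}uczak and Schoen \cite{LS} show.

We determine $\beta(\mathcal{B})$ exactly when $\mathcal{B}$ is the set of sums of two squares. The answer is irrational, and is more than twice the bound \eqref{eq:Three}.

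\begin{thrm}\label{thrm:Main}
Let $\mathcal{S}$ be the set of positive integers of the form $x^2+y^2$ with $x,y\in\Z$.
\begin{enumerate}
\item If $a_1<a_2<\dots$ are positive integers with $a_n\ll n^\beta$ for some $\beta<4+2\sqrt2$, then some sum of distinct terms lies in $\mathcal{S}$.
\item There is a sequence with $a_n\ll n^{4+2\sqrt2}$ which avoids $\mathcal{S}$.
\end{enumerate}
In particular $\beta(\mathcal{S})=4+2\sqrt2=6.828\ldots$.
\end{thrm}

Part (2) is the case $r=2$ of the next result. Here $v_p(s)$ is the exponent of the prime $p$ in $s$.

\begin{thrm}\label{thrm:Construction}
Let $r\ge2$ be an integer. There are positive integers $a_1<a_2<\dots$ with
\[
a_n\ll_r n^{2\sqrt r/(\sqrt r-1)}
\]
such that every non-empty sum $s$ of distinct terms satisfies $1\le v_p(s)\le r-1$ for some prime $p\equiv3\pmod4$. In particular, no such sum is an $r$-th power.
\end{thrm}

Combining the case $r=2$ with \eqref{eq:Three} gives the following.

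\begin{crllry}\label{crllry:Squares}
If $\mathcal{B}$ is the set of squares, of perfect powers or of powerful numbers, then $3\le\beta(\mathcal{B})\le4+2\sqrt2$.
\end{crllry}

We do not determine the exponent for the three sets in Corollary \ref{crllry:Squares}; for them only the upper bound is new. We expect it to be the truth, but our proof of Theorem \ref{thrm:Main}(1) uses the divisor formula for sums of two squares, and does not extend to the squares themselves.

\section{Outline}

This section is only a sketch, and we ignore constants throughout it.

We begin with the origin of the exponent. As in the earlier constructions \cite{Luca,DStank}, one can protect a block of terms with a prime $p\equiv 3\pmod 4$, by arranging that $p$ exactly divides every subset sum of the block and that $p^2$ divides every later term. A prime $p$ can protect about $p$ terms. Suppose that we use primes $p_1,p_2,\dots$ in turn, and put $\tau_k=\log p_k$. After $n\approx p_k$ terms we need $n$ further distinct multiples of $p_1^2\cdots p_k^2\,p_{k+1}$. If these are to be at most $n^\beta$, then
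\begin{equation}\label{eq:Sketch}
2(\tau_1+\dots+\tau_k)+\tau_{k+1}\le(\beta-1)\tau_k.
\end{equation}
These inequalities can hold for all $k$ exactly when $\beta\ge4+2\sqrt2$, and the extremal choice is $\tau_k=(1+\sqrt2)^k$. A similar optimisation occurs in the construction of infinite admissible sequences, which goes back to Erd\H{o}s, Nicolas and S\'ark\"ozy \cite{ENS}.

The main task is to show that an arbitrary sequence can do no better. There are three steps.

First we remove the congruence obstructions. A theorem of Conlon, Fox and Pham \cite{CFP} provides a generalized arithmetic progression in the subset sums of each dyadic block of terms. We build a sum one generator at a time, and correct its valuation at a prime at the last moment at which this is possible. If the procedure fails from every starting point, then the failures produce a long solution of \eqref{eq:Sketch}.

Next we find a scale $X$ at which the subset sums contain a progression with more than $X^{1/2}$ elements. A single block need not suffice, since it may have only $n^2$ subset sums, of size up to $n^{\beta+1}$. However, the block near index $n$ contributes an arithmetic progression which fills the scales between $a_n$ and $na_n$. We stop at an index where $\log a_n/\log n$ is close to its lower limit, and find that the blocks up to that point fill enough scales.

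Finally we show that such a progression is well distributed to moduli up to $X^{1/2}$, which is what is needed to count sums of two squares in it. We must bound the number of fractions $a/q$ at which its Fourier transform is large. The divisor bound gives an estimate which just fails. To gain a power of $X$, we note that sums of $K$ such fractions are large Fourier coefficients of a slightly shorter progression, and that there are $K$ times as many of these sums. Adding large frequencies together in order to count them is a technique of Hal\'asz \cite{Halasz}; it was applied to rational frequencies with many different denominators by Maynard \cite{Maynard}.

\section{Notation}

We write $\Sigma(\mathcal{A})$ for the set of sums of finite subsets of $\mathcal{A}$, including $0$. As usual $e(\theta)=e^{2\pi i\theta}$, $\|\theta\|$ is the distance from $\theta$ to $\Z$, and $\tau(n)$ is the number of divisors of $n$. All intervals in sums of sets are intervals of integers.

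A \emph{progression} is a set presented in the form
\[
\Gamma=s+g_1I_1+\dots+g_RI_R=\{s+g_1x_1+\dots+g_Rx_R:\ x_i\in I_i\},
\]
where $s\in\Z$, the \emph{generators} $g_i$ are positive integers, and the $I_i$ are finite intervals, which may contain negative integers. Its \emph{rank} is $R$, its \emph{sides} are the numbers $\#I_i$, and its \emph{modulus} is $\gcd(g_1,\dots,g_R)$. It is \emph{homogeneous} if $s=0$, and \emph{proper} if the displayed sums are distinct.

Throughout Sections \ref{sec:Main}--\ref{sec:Dense} we fix positive integers $a_1<a_2<\dots$ and a real number $\beta<4+2\sqrt2$ such that
\begin{equation}\label{eq:Growth}
a_n\le n^\beta\qquad\text{for all sufficiently large $n$.}
\end{equation}
On increasing $\beta$ slightly, this is the hypothesis of Theorem \ref{thrm:Main}(1). In those sections constants may depend on the sequence and on $\beta$.

\section{The main argument}\label{sec:Main}

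We now state three propositions, one for each step of the outline, and deduce Theorem \ref{thrm:Main}(1) from them.

The first supplies a small subset sum in a suitable residue class. It is the only place where the precise value $4+2\sqrt2$ matters.

\begin{prpstn}[No congruence obstruction]\label{prpstn:Local}
Let $C\ge1$, and let $n$ be sufficiently large in terms of $C$. There is a positive integer $M\le n^{16}$ with the following property. For every positive integer $D\le n^C$ there is a positive $s\in\Sigma(\{a_1,\dots,a_n\})$ such that $m=\gcd(s,MD)$ satisfies
\[
m\in\mathcal{S},\qquad 4m\mid MD,\qquad s/m\equiv1\pmod4.
\]
\end{prpstn}

The second supplies a large progression.

\begin{prpstn}[A progression of more than square-root size]\label{prpstn:Dense}
There are $\delta\in(0,1)$ and $R\ge1$ such that the following holds for infinitely many $N$. With $X=Na_N$, the set $\Sigma(\{a_j:\ X^\delta<j\le N\})$ contains a homogeneous progression of rank at most $R$, with all sides at least $X^\delta$, and with at least $X^{1/2+\delta}$ elements.
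\end{prpstn}

The third does not involve the sequence.

\begin{prpstn}[Sums of two squares in progressions]\label{prpstn:Global}
Let $\delta\in(0,1)$ and $R\ge1$, and let $X$ be sufficiently large in terms of $\delta$ and $R$. Let
\[
\Gamma=s+g_1I_1+\dots+g_RI_R\subseteq[1,X]
\]
be a progression with modulus $D$, with all sides at least $X^\delta$, and with $\#\Gamma\ge X^{1/2+\delta}$. If
\[
4\mid D,\qquad s\equiv1\pmod 4,\qquad \gcd(s,D)=1,
\]
then $\Gamma$ contains an element of $\mathcal{S}$.
\end{prpstn}

\begin{proof}[Proof of Theorem \ref{thrm:Main}(1) assuming Propositions \ref{prpstn:Local}--\ref{prpstn:Global}]
Take $\delta$, $R$ and a large $N$ from Proposition \ref{prpstn:Dense}. Let $\Gamma=\sum_ig_iI_i\subseteq[0,X]$ be the resulting progression, and let $D\le X$ be its modulus. Apply Proposition \ref{prpstn:Local} with
\[
n=\lfloor X^{\delta/(50R)}\rfloor,\qquad C=100R/\delta.
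\]
This gives $M\le X^{\delta/(3R)}$ and the integers $s$ and $m$.

Put $I_i'=\{x\in\Z:\ Mx\in I_i\}$. Then $\Gamma'=\sum_iMg_iI_i'$ is a subset of $\Gamma$, with modulus $MD$ and with sides at least $X^{\delta/2}$. Since $I_i\subseteq M\cdot I_i'+[-M,M]$, we have
\[
\#\Gamma'\ge\frac{\#\Gamma}{(2M+1)^R}\ge X^{1/2+\delta/2}.
\]
The terms used for $s$ have index at most $X^\delta$, and those used for $\Gamma'$ have larger index. Therefore $s+\Gamma'$ consists of subset sums, and lies in $[1,X]$.

The progression $s/m+\sum_i(Mg_i/m)I_i'$ has modulus $MD/m$. This is a multiple of $4$ and is coprime to $s/m$, and $s/m\equiv1\pmod4$. By Proposition \ref{prpstn:Global}, applied with $\delta/2$, the progression contains some $w\in\mathcal{S}$. Then $mw$ is a subset sum, and it lies in $\mathcal{S}$ because $\mathcal{S}$ is closed under multiplication.
\end{proof}

The propositions are proved in Sections \ref{sec:Local}--\ref{sec:Global}, and Theorem \ref{thrm:Construction} in Section \ref{sec:Construction}.

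\section{Congruence obstructions and Proposition \ref{prpstn:Local}}\label{sec:Local}

We use the following form of the structure theorem of Conlon, Fox and Pham \cite[Theorem 1.5]{CFP}.

\begin{lmm}[Structure of subset sums]\label{lmm:CFP}
There are absolute constants $c>0$ and $\rho_0$ such that the following holds. Let $\mathcal{A}\subseteq[1,m^8]$ be a set of $m$ integers, and let $m^{1/2}\le \ell\le cm/\log m$. Then there are a subset $\mathcal{A}'\subseteq\mathcal{A}$ with $\#\mathcal{A}'\ge m-c^{-1}\ell\log m$ and a proper progression
\[
P=\sum_{i=1}^\rho g_i[u_i,v_i]\supseteq\mathcal{A}',\qquad \rho\le\rho_0,\qquad u_i\le0\le v_i,
\]
such that $\sum_{i}g_i[c\ell u_i,c\ell v_i]$ is proper and has a translate contained in $\Sigma(\mathcal{A}')$.
\end{lmm}

Put $\mathcal{A}_n=\{a_j:\ n/2<j\le n\}$ and $h(n)=\lfloor n/(\log n)^3\rfloor$.

\begin{lmm}[The progression of a block]\label{lmm:Block}
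For all large $n$, the set $\Sigma(\mathcal{A}_n)$ contains a homogeneous progression $Q(n)$ of rank $\rho\le\rho_0$ such that:
\begin{enumerate}
\item All sides of $Q(n)$ are at least $h(n)$, and $\#Q(n)\ge h(n)^{\rho+1}$.
\item The modulus of $Q(n)$ is at most $4n^{\beta-1}$.
\item $Q(n)$ contains an arithmetic progression with $h(n)$ terms whose common difference belongs to $\mathcal{A}_n$.
\end{enumerate}
\end{lmm}

\begin{proof}
Write $h=h(n)$. Apply Lemma \ref{lmm:CFP} to $\mathcal{A}_n$, with $m=\#\mathcal{A}_n$ and $\ell=\lfloor m/(\log m)^2\rfloor$. Then $\#\mathcal{A}'\ge n/4$ and $c\ell\ge2h$. We take the $u_i,v_i$ to be integers, and discard any index with $u_i=v_i$. For some $x_0$, the proper progression
\[
Q(n)=x_0+\sum_ig_i[2hu_i,2hv_i]
\]
lies in $\Sigma(\mathcal{A}')$.

Let $g=\gcd(g_1,\dots,g_\rho)$. This divides every element of $\mathcal{A}'$, so $g\le4a_n/n$, which gives (2). It also divides $x_0\in\Sigma(\mathcal{A}')$. Thus $x_0$ is an integer combination of the $g_i$, and by translating the intervals we may present $Q(n)$ as a homogeneous progression.

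The $i$-th side is at least $h(v_i-u_i+1)$. Hence $\#Q(n)\ge h^\rho\#P\ge h^\rho n/4$, which gives (1). Finally, if $a\in\mathcal{A}'$ then $x_0+ja\in Q(n)$ for $0\le j\le2h$, which gives (3).
\end{proof}

\begin{lmm}[The recurrence has no long solutions]\label{lmm:Recurrence}
Let $1<B<3+2\sqrt2$. There is an integer $k_0$, depending only on $B$, such that no positive reals $\tau_1,\dots,\tau_{k_0}$ satisfy
\[
2(\tau_1+\dots+\tau_k)+\tau_{k+1}\le B\tau_k\qquad\text{for all $1\le k<k_0$.}
\]
\end{lmm}

\begin{proof}
Put $x_k=(\tau_1+\dots+\tau_k)/\tau_k$. For $k<k_0$ the inequality says that $\tau_{k+1}/\tau_k\le B-2x_k$. Therefore $x_k<B/2$, and
\[
x_{k+1}-x_k\ge1+\frac{x_k}{B-2x_k}-x_k=\frac{2x_k^2-(B+1)x_k+B}{B-2x_k}.
\]
The numerator has discriminant $B^2-6B+1<0$, and the denominator lies in $(0,B)$. So $x_{k+1}-x_k$ is bounded below by a positive constant depending only on $B$. This contradicts $x_k<B/2$ if $k_0$ is large.
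\end{proof}

\begin{proof}[Proof of Proposition \ref{prpstn:Local}]
Choose $\kappa>1$ and $B\in(1,3+2\sqrt2)$ with $\kappa^2(\beta-1)<B$, and let $k_0$ be as in Lemma \ref{lmm:Recurrence}. Choose $J$ with $\kappa^{J}>6^{k_0}$, and put $t_j=\kappa^{j-J}$ for $0\le j\le J$. The blocks $\mathcal{A}_{n_j}$, where $n_j=\lfloor n^{t_j}\rfloor$, are disjoint subsets of $\{a_1,\dots,a_n\}$.

List the generators of $Q(n_0),Q(n_1),\dots,Q(n_J)$, in this order, as $g_1,\dots,g_R$, with corresponding intervals $I_1,\dots,I_R$. Write $t(i)=t_j$ if $g_i$ comes from $Q(n_j)$, so that $\#I_i\ge n^{t(i)-o(1)}$. Call $u$ a \emph{starting index} if $g_u$ is the first generator of one of the progressions. If $u$ is a starting index and $x_i\in I_i$, then $\sum_{i\ge u}g_ix_i\in\Sigma(\{a_1,\dots,a_n\})$.

We take $M=4g_R^2$. Since $g_R\le na_n$, we have $M\le n^{16}$. Given $D\le n^C$, put
\[
D_i=\gcd(g_i,\dots,g_R)\quad(1\le i\le R),\qquad D_{R+1}=MD.
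\]
Then $D_i=\gcd(g_i,D_{i+1})$ for $1\le i\le R$. By Lemma \ref{lmm:Block}(2), every starting index $u$ satisfies
\begin{equation}\label{eq:DBound}
D_u\le4n^{(\beta-1)t(u)}.
\end{equation}
For $u\le i\le R$, let $\Pi(u,i)$ be the product of the primes $p\equiv3\pmod4$ such that
\[
v_p(D_u)\text{ is odd}\qquad\text{and}\qquad v_p(D_u)=v_p(D_i)<v_p(D_{i+1}).
\]

\medskip
\textbf{Step 1: Choosing where to start.}
We claim that some starting index $u$ satisfies
\begin{equation}\label{eq:Good}
\Pi(u,i)\le n^{t(i)/\kappa}\qquad\text{for all $u\le i\le R$.}
\end{equation}
Suppose not, and let $u_1=1$. Given $u_k$, choose $i_k\ge u_k$ such that $\Pi_k=\Pi(u_k,i_k)$ exceeds $n^{\tau_k/\kappa}$, where $\tau_k=t(i_k)$. If $\tau_k<1$, let $u_{k+1}$ be the first starting index after $i_k$, so that $t(u_{k+1})=\kappa\tau_k$.

Since $\Pi_k\mid D_{u_k}$, the bound \eqref{eq:DBound} gives $\tau_1\le Bt_0$ and $\tau_{k+1}\le B\tau_k$ for large $n$. Hence $\tau_k\le6^kt_0<1$ for $k\le k_0$, and the construction continues for at least $k_0$ steps.

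If $p\mid\Pi_k$, then $v_p(D_{u_k})$ is odd and $v_p(D_{u_{k+1}})$ is strictly larger. By induction on $k$, a prime dividing exactly $b$ of $\Pi_1,\dots,\Pi_k$ therefore has $v_p(D_{u_{k+1}})\ge2b$. If it also divides $\Pi_{k+1}$, then this valuation is odd, and so is at least $2b+1$. Thus
\[
\Pi_1^2\cdots\Pi_k^2\,\Pi_{k+1}\mid D_{u_{k+1}}.
\]
Taking logarithms and using \eqref{eq:DBound}, we find for $k<k_0$ that
\[
2(\tau_1+\dots+\tau_k)+\tau_{k+1}\le\kappa^2(\beta-1)\tau_k+o(1)\le B\tau_k.
\]
The last inequality holds because $\tau_k\ge t_0$, which is fixed. This contradicts Lemma \ref{lmm:Recurrence}, and proves the claim.

\medskip
\textbf{Step 2: Choosing the coefficients.}
Fix $u$ satisfying \eqref{eq:Good}. Put $s_u=0$. We will choose $x_i\in I_i$ for $i=u,\dots,R$ in turn, and put $s_{i+1}=s_i+g_ix_i$. We maintain the property that at stage $i$ every prime $p\not\equiv1\pmod4$ is open or closed, in the following sense.
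\begin{itemize}
\item A prime $p\equiv3\pmod4$ is \emph{open} if $v_p(s_i)\ge v_p(D_i)$, and $v_p(D_i)$ is either even or equal to $v_p(D_u)$. It is \emph{closed} if $v_p(s_i)$ is even and less than $v_p(D_i)$.
\item The prime $2$ is \emph{open} if $v_2(s_i)\ge v_2(D_i)$. It is \emph{closed} if $s_i\equiv2^v\pmod{2^{v+2}}$ for some $0\le v\le v_2(D_i)-2$.
\end{itemize}
At stage $u$ all these primes are open. Whatever the choice of $x_i$, closed primes stay closed, and an open prime with $v_p(D_i)=v_p(D_{i+1})$ stays open.

Now let $p$ be open with $f=v_p(D_i)<v_p(D_{i+1})$. Then $v_p(g_i)=f$, so $w_p(x)=(s_i+g_ix)/p^f$ is an integer linear polynomial whose leading coefficient is coprime to $p$. We impose the following conditions on $x_i$.
\begin{enumerate}
\item If $p$ is odd and $f$ is even, we require $p\nmid w_p(x_i)$. Then $p$ becomes closed.
\item If $p$ and $f$ are odd, we require $v_p(w_p(x_i))=1$. Then $p$ stays open if $v_p(D_{i+1})=f+1$, and otherwise becomes closed.
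\item If $p=2$ and $v_2(D_{i+1})=f+1$, we require $w_2(x_i)$ to be even, and $2$ stays open. If $p=2$ and $v_2(D_{i+1})\ge f+2$, we require $w_2(x_i)\equiv1\pmod4$, and $2$ becomes closed.
\end{enumerate}
Let $\Pi$ be the product of the primes in case (2). These primes are open, so $\Pi\mid\Pi(u,i)$. By the Chinese Remainder Theorem there is an integer $x^*$ such that all the conditions hold for $x_i=x^*+4\Pi y$, provided that $y$ avoids one residue class modulo each prime in cases (1) and (2).

These primes are odd and divide $MD\le n^{C+16}$, so their number $\omega$ is $o(\log n)$. By inclusion-exclusion, among any $Z$ consecutive integers at least $Z(2/3)^\omega-2^\omega$ avoid the forbidden classes. This is positive once $Z>3^\omega=n^{o(1)}$. On the other hand, by \eqref{eq:Good} the number of $y$ with $x^*+4\Pi y\in I_i$ is at least $n^{(1-1/\kappa)t(i)-o(1)}$. Hence a suitable $x_i$ exists.

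\medskip
\textbf{Step 3: The final sum.}
Let $s=s_{R+1}$ and $m=\gcd(s,MD)$. We have $D_R=g_R$ and $D_{R+1}=4g_R^2D$. So $v_2(D_{R+1})\ge v_2(D_R)+2$, and the prime $2$ is closed at the last stage. In particular $s\ne0$ and $4m\mid MD$.

Every prime dividing $D_u$ divides $g_R$, and so satisfies $v_p(D_{R+1})>v_p(D_u)$. It follows that each odd prime which is open at the last stage has $v_p(D_{R+1})$ even. Hence $v_p(m)$ is even for all $p\equiv3\pmod4$, and $m\in\mathcal{S}$. Finally, $s$ and $m$ are divisible by the same power of $2$, and both have odd part congruent to $1$ modulo $4$. Thus $s/m\equiv1\pmod4$.
\end{proof}

\section{Filling scales and Proposition \ref{prpstn:Dense}}\label{sec:Dense}

Put
\[
\gamma=\liminf_{n\to\infty}\frac{\log a_n}{\log n}\in[1,\beta],\qquad \mu=\min\Bigl(1,\frac1{7-\gamma}\Bigr).
\]
In this section $N$ tends to infinity through integers with $a_N=N^{\gamma+o(1)}$, so that $X=Na_N=N^{\gamma+1+o(1)}$.

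Let $J\ge1$ be a fixed integer, to be chosen later. We now use decreasing exponents $t_j=(50/51)^j$ for $0\le j\le J$. Since $51\beta/50<7$, we have
\begin{equation}\label{eq:Spacing}
\beta t_j\le7t_{j+1}.
\end{equation}
Put $n_j=\lfloor N^{t_j}\rfloor$ and $\Gamma_j=Q(n_j)+\dots+Q(n_J)$. By Lemma \ref{lmm:Block}(3), $Q(n_j)$ contains an arithmetic progression with $h(n_j)=N^{t_j-o(1)}$ terms and common difference $G_j$, where
\begin{equation}\label{eq:Gj}
N^{\gamma t_j-o(1)}\le G_j\le N^{\beta t_j}.
\end{equation}

We will use the following observation several times. If $S\subset\Z$ has diameter less than $G$, and $T$ is an arithmetic progression with common difference $G$, then $\#(S+T)=\#S\cdot\#T$.

\begin{lmm}[A proportion $\mu$ of the scales is filled]\label{lmm:Scales}
Let $1\le j\le J$ and $1\le Y\le N^{7t_j}$. Then $\Gamma_j$ has a subset of diameter less than $Y$ with at least $Y^\mu N^{-7t_J-o(1)}$ elements. The $o(1)$ term is uniform in $Y$.
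\end{lmm}

\begin{proof}
We use downward induction on $j$. For $j=J$ a single point suffices. Let $j<J$. If $Y\le N^{7t_{j+1}}$, we translate the subset of $\Gamma_{j+1}$ given by the induction hypothesis by an element of $Q(n_j)$.

Otherwise \eqref{eq:Spacing} and \eqref{eq:Gj} give $G_j\le N^{7t_{j+1}}<Y$. By the induction hypothesis, $\Gamma_{j+1}$ has a subset $S$ of diameter less than $G_j$ with $\#S\ge G_j^\mu N^{-7t_J-o(1)}$. Let $T\subseteq Q(n_j)$ be an arithmetic progression with common difference $G_j$ and with
\[
k=\min\bigl(h(n_j),\lfloor Y/G_j\rfloor\bigr)
\]
terms. Then $S+T$ has diameter less than $kG_j\le Y$, and has $k\#S$ elements.

It remains to check that $k\ge(Y/G_j)^\mu N^{-o(1)}$. Since $\mu\le1$, we have $\lfloor Y/G_j\rfloor\ge\frac12(Y/G_j)^\mu$. Since $\mu(7-\gamma)\le1$, the bound \eqref{eq:Gj} gives
\[
(Y/G_j)^\mu\le N^{\mu(7-\gamma)t_j+o(1)}\le h(n_j)N^{o(1)}.\qedhere
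\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prpstn:Dense}]
We first show that
\begin{equation}\label{eq:Mass}
\#\Gamma_0\ge N^{\sigma-7t_J-o(1)}
\end{equation}
for some $\sigma>(\gamma+1)/2$ depending only on $\gamma$.

\textbf{Case 1: $\gamma\ge5$.}
Apply Lemma \ref{lmm:Scales} with $j=1$ and $Y=G_0$, and add the arithmetic progression in $Q(N)$ with common difference $G_0$. This gives \eqref{eq:Mass} with $\sigma=1+\mu\gamma$. Here $\mu\ge1/2$, so $\sigma>(\gamma+1)/2$.

\textbf{Case 2: $\gamma<5$.}
Write $h=h(N)$. If $Q(N)$ has rank at least $2$, then $\#\Gamma_0\ge h^3=N^{3-o(1)}$ by Lemma \ref{lmm:Block}(1).

Otherwise $Q(N)=gI$, where $\#I\ge h^2$ and $g\#I\ge(h-1)G_0$. Then $Q(N)$ contains an arithmetic progression with $h^2$ terms and common difference
\[
G=g\Bigl\lfloor\frac{\#I}{h^2}\Bigr\rfloor\ge\frac{(h-1)G_0}{2h^2}\ge N^{\gamma-1-o(1)}.
\]
Adding to it the set given by Lemma \ref{lmm:Scales} with $j=1$ and $Y=\min(G,N^{7t_1})$, we obtain $\#\Gamma_0\ge N^{2+\mu(\gamma-1)-7t_J-o(1)}$.

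So \eqref{eq:Mass} holds with $\sigma=\min(3,2+\mu(\gamma-1))$. If $\gamma<3$, then $\sigma\ge2>(\gamma+1)/2$. If $3\le\gamma<5$, then $\mu\ge1/4$, and $\sigma\ge2+(\gamma-1)/4>(\gamma+1)/2$.

\smallskip
In either case, choose $J$ so that $\sigma-7t_J>(\gamma+1)/2$. The blocks $\mathcal{A}_{n_j}$ are disjoint, so $\Gamma_0$ consists of subset sums of terms with index in $(n_J/2,N]$. It is a homogeneous progression of rank at most $(J+1)\rho_0$, and its sides are at least $N^{t_J-o(1)}$. Since $X=N^{\gamma+1+o(1)}$, the proposition holds for any sufficiently small $\delta>0$.
\end{proof}

\section{Rational frequencies and Proposition \ref{prpstn:Global}}\label{sec:Global}

We keep the notation and hypotheses of Proposition \ref{prpstn:Global}. Implied constants depend only on $\delta$ and $R$. Put
\[
\eta=\frac{\delta}{4R},\qquad K=\lceil X^\eta\rceil,\qquad k=\lceil2/\eta\rceil,\qquad Y=2X^{1/2}.
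\]
Let $W_i=\lfloor(\#I_i-1)/2\rfloor$, and choose integers $c_i$ with $[c_i-W_i,c_i+W_i]\subseteq I_i$. Put
\[
n_0=s+\sum_ig_ic_i,\qquad L_i=\lfloor W_i/K\rfloor.
\]
Since $\Gamma\subseteq[1,X]$, we have $X\ge n_0>\sum_ig_iW_i\gg X^\delta$. We also have $L_i/K^2\gg X^{\delta/4}$.

For $T\ge1$, consider the Bohr set
\[
\Omega(T)=\{\theta\in\mathbb{R}/\Z:\ \|\theta g_i\|\le T/L_i\text{ for }1\le i\le R\},
\]
and let $N_q(T)$ be the number of $a\in\Z/q\Z$ with $a/q\in\Omega(T)$.

\begin{lmm}[Sums of fractions expand]\label{lmm:Expansion}
Suppose that $q\nmid D$, and that $\Omega(K)$ contains a reduced fraction with denominator $q$. Then $N_q(K)\le3N_q(K^2)/K$.
\end{lmm}

\begin{proof}
Let $V=\{a\in\Z/q\Z:\ a/q\in\Omega(K)\}$. This set is symmetric, contains $0$, and generates $\Z/q\Z$. Write $V^{(j)}$ for its $j$-fold sumset. If $a\in V^{(K)}$ then $a/q\in\Omega(K^2)$, so $\#V^{(K)}\le N_q(K^2)$.

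Suppose that $V^{(K)}=\Z/q\Z$. Then every multiple of $g_i/q$ is within $K^2/L_i<1/3$ of an integer. A non-trivial finite subgroup of $\mathbb{R}/\Z$ has an element at distance at least $1/3$ from $0$, so $q\mid g_i$ for all $i$. This contradicts $q\nmid D$.

Define the length of $x\in\Z/q\Z$ to be the least $j\ge0$ with $x\in V^{(j)}$. We have shown that some element has length greater than $K$, so for each $0\le j\le K$ there is an element $x_j$ of length exactly $j$. All elements of $x_{3j}+V$ have length between $3j-1$ and $3j+1$. The sets $x_{3j}+V$ with $0\le3j\le K-1$ are therefore disjoint subsets of $V^{(K)}$, and there are at least $K/3$ of them.
\end{proof}

\begin{lmm}[Counting fractions with the divisor bound]\label{lmm:Divisor}
We have
\[
\sum_{q\le Y}\frac{N_q(K^2)}{q}\le X^{o(1)}.
\]
\end{lmm}

\begin{proof}
Let $\ell_i=\lfloor L_i/(20RK^2)\rfloor$ and $\Gamma^*=\sum_ig_i[0,\ell_i]$. Each $I_i$ is covered by $O(K^3)$ translates of $[0,\ell_i]$, so
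\[
\#\Gamma^*\gg\#\Gamma/K^{3R}\gg X^{1/2}.
\]
Let $v$ and $v'$ be independent uniformly random elements of the set $\Gamma^*$. If $\theta\in\Omega(K^2)$ then $\|\theta v\|\le1/20$, and so $|\E\,e(\theta v)|\ge1/2$. Hence
\[
\frac{N_q(K^2)}{q}\le\frac4q\sum_{a\bmod q}\bigl|\E\,e(av/q)\bigr|^2=4\,\Prob(q\mid v-v').
\]
We sum over $q\le Y$, and separate the event $v=v'$. Since $|v-v'|\le X$, the total is at most
\[
\frac{4Y}{\#\Gamma^*}+4\max_{1\le m\le X}\tau(m)\le X^{o(1)}.\qedhere
\]
\end{proof}

We now define a random element of $\Gamma$ by
\[
\mathbf{n}=n_0+\sum_{i=1}^Rg_i(u_{i,1}+\dots+u_{i,k}),
\]
where the $u_{i,j}$ are independent and $u_{i,j}$ is uniform on the integers in $[-L_i,L_i]$. It satisfies
\begin{equation}\label{eq:Support}
\mathbf{n}\equiv s\pmod D,\qquad|\mathbf{n}-n_0|\le kn_0/K.
\end{equation}

\begin{lmm}[Level of distribution]\label{lmm:Level}
We have
\[
\sum_{d\le Y}\Bigl|\Prob(d\mid\mathbf{n})-\frac{\mathbf{1}_{\gcd(d,D)=1}}{d}\Bigr|\ll X^{-\eta/2}.
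\]
\end{lmm}

\begin{proof}
By orthogonality,
\[
\Prob(d\mid\mathbf{n})=\frac1d\sum_{q\mid d}\ \sum_{a\in(\Z/q\Z)^\times}\E\,e(a\mathbf{n}/q).
\]
Let $d'=\gcd(d,D)$. By \eqref{eq:Support}, the terms with $q\mid D$ contribute
\[
\frac1d\sum_{a\bmod d'}e(as/d')=\frac{\mathbf{1}_{d'=1}}{d},
\]
because $\gcd(s,D)=1$.

Summing a geometric series gives $|\E\,e(\theta g_iu_{i,j})|\le1/(L_i\|\theta g_i\|)$. Thus for $\theta\notin\Omega(K)$ we have $|\E\,e(\theta\mathbf{n})|\le K^{-k}\le X^{-2}$. For $\theta\in\Omega(K)$ we use the trivial bound $1$. By Lemma \ref{lmm:Expansion}, if $q\nmid D$ then
\[
\sum_{a\in(\Z/q\Z)^\times}\bigl|\E\,e(a\mathbf{n}/q)\bigr|\le\frac{3N_q(K^2)}{K}+\frac{q}{X^2}.
\]
The sum of $1/d$ over the multiples $d\le Y$ of $q$ is $O((\log X)/q)$. So the sum in the lemma is
\[
\ll\log X\sum_{q\le Y}\Bigl(\frac{N_q(K^2)}{Kq}+\frac1{X^2}\Bigr),
\]
and this is at most $X^{-\eta+o(1)}$ by Lemma \ref{lmm:Divisor}.
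\end{proof}

\begin{proof}[Proof of Proposition \ref{prpstn:Global}]
Let $\chi$ be the non-principal character modulo $4$, and let $r(n)=\sum_{d\mid n}\chi(d)$. By Jacobi's formula, $n\in\mathcal{S}$ if $r(n)\ne0$. It therefore suffices to show that $\E\,r(\mathbf{n})>0$.

Put $z=\sqrt{n_0}\gg X^{\delta/2}$. By \eqref{eq:Support} we have $\mathbf{n}\equiv1\pmod4$ and $|\sqrt{\mathbf{n}}-z|\le kz/K$. The congruence shows that $\chi(\mathbf{n}/d)=\chi(d)$ for $d\mid\mathbf{n}$. Pairing complementary divisors, we obtain
\[
r(\mathbf{n})=2\sum_{\substack{d\mid\mathbf{n}\\ d\le z}}\chi(d)+O\Bigl(\#\{d\mid\mathbf{n}:\ |d-z|\le kz/K\}\Bigr).
\]
All the values of $d$ here are at most $Y$. By Lemma \ref{lmm:Level}, the error term has expectation $O(1/K+1/z+X^{-\eta/2})$. Applying the same lemma to the main term gives
\[
\E\,r(\mathbf{n})=2\sum_{\substack{d\le z\\ \gcd(d,D)=1}}\frac{\chi(d)}{d}+O(X^{-\eta/2}).
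\]
We have $\sum_{f\le y}\chi(f)/f=\pi/4+O(1/y)$ for all $y>0$. Removing the coprimality condition by M\"obius inversion, we find that
\[
\E\,r(\mathbf{n})=\frac\pi2\prod_{p\mid D}\Bigl(1-\frac{\chi(p)}p\Bigr)+O\Bigl(\frac{\tau(D)}z+X^{-\eta/2}\Bigr).
\]
Since $D\le X$, the product is $\gg1/\log X$ and the error is $O(X^{-\eta/2})$. Hence $\E\,r(\mathbf{n})>0$ for large $X$.
\end{proof}

This completes the proof of Theorem \ref{thrm:Main}(1).

\section{The construction and Theorem \ref{thrm:Construction}}\label{sec:Construction}

In this section implied constants depend only on $r$. Put
\[
\theta=\frac{\sqrt r-1}{2\sqrt r}\in\Bigl(0,\frac12\Bigr),\qquad\lambda=1+\sqrt r.
\]
We need blocks with no subset sum divisible by a given modulus, and with enough elements at every scale. As in the sum-free sets of \cite{LS}, we let the permitted residues shrink as the elements grow.

\begin{lmm}[Blocks without zero sums]\label{lmm:ZeroSum}
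For each integer $P\ge4$ there is a finite set $\mathcal{C}(P)$ of positive integers such that:
\begin{enumerate}
\item No non-empty subset sum of $\mathcal{C}(P)$ is divisible by $P$.
\item $\mathcal{C}(P)$ contains all positive integers up to $c\sqrt P$, where $c>0$ depends only on $r$.
\item For each integer $1\le m\le P/4$, the set $\mathcal{C}(P)$ has at least $\max(m,c\sqrt P\,m^\theta)$ elements less than $mP$.
\end{enumerate}
\end{lmm}

\begin{proof}
Let $c=(8\zeta(2-2\theta))^{-1/2}$ and $U_i=\lceil c\sqrt P\,i^{\theta-1}\rceil$. Take
\[
\mathcal{C}(P)=\{(i-1)P+u:\ 1\le i\le P/4,\ 1\le u\le U_i\}.
\]
The sum of all the residues $u$ which occur is at most
\[
\sum_{i\le P/4}U_i^2\le\sum_{i\le P/4}\bigl(2c^2Pi^{2\theta-2}+2\bigr)\le\frac P4+\frac P2<P.
\]
This gives (1), and shows that the listed elements are distinct. The elements with $i=1$ give (2). For (3), note that $U_i\ge\max(1,c\sqrt P\,m^{\theta-1})$ whenever $i\le m$.
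\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:Construction}]
Let $y_j=\exp(\lambda^j)$. If $j_0$ is large, we can choose distinct primes $p_j\equiv3\pmod4$ with $y_j/2\le p_j\le y_j$ for all $j\ge j_0$. Put
\[
P_j=p_j^{r-1},\qquad d_j=p_j\prod_{j_0\le i<j}p_i^r,\qquad\mathcal{A}=\bigcup_{j\ge j_0}d_j\cdot\mathcal{C}(P_j).
\]

Consider a non-empty sum $s$ of distinct elements of $\mathcal{A}$, and let $j$ be the first block which it uses. The contribution of this block is $d_jb$, where $v_{p_j}(d_j)=1$ and $p_j^{r-1}\nmid b$ by Lemma \ref{lmm:ZeroSum}(1). All elements of later blocks are divisible by $p_j^r$. Hence $1\le v_{p_j}(s)\le r-1$.

Let $A(x)$ be the number of elements of $\mathcal{A}$ up to $x$. It remains to show that $A(x)\gg x^\theta$ for large $x$, since this gives $a_n\ll n^{1/\theta}$. Summing a geometric series, we have
\[
d_j\le y_j^{1+r/(\lambda-1)}=y_j^\lambda.
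\]
Put $x_j=y_j^{\lambda+r-1}=y_j^{\lambda\sqrt r}$, so that $x_{j+1}=x_j^\lambda$. Our choices of $\theta$ and $\lambda$ give
\begin{equation}\label{eq:Identities}
d_jP_j\le x_j,\qquad P_j\asymp y_j^{r-1}=x_j^{2\theta},\qquad d_{j+1}\le y_j^{\lambda^2}=x_j^{2(1-\theta)}.
\end{equation}

Suppose first that $x_j\le x\le x_j^2$. Apply Lemma \ref{lmm:ZeroSum}(3) to $\mathcal{C}(P_j)$ with $m=\min(\lfloor x/x_j\rfloor,\lfloor P_j/4\rfloor)$. By \eqref{eq:Identities}, the corresponding elements of $\mathcal{A}$ are at most $x$. If $m=\lfloor x/x_j\rfloor$, then
\[
A(x)\gg\sqrt{P_j}\,(x/x_j)^\theta\gg x^\theta.
\]
Otherwise $A(x)\ge m\gg P_j\gg x_j^{2\theta}\ge x^\theta$.

Now suppose that $x_j^2\le x\le x_{j+1}$. By \eqref{eq:Identities} we have $x/d_{j+1}\ge x^\theta$ and $\sqrt{P_{j+1}}\gg x_{j+1}^\theta\ge x^\theta$. Lemma \ref{lmm:ZeroSum}(2), applied to $\mathcal{C}(P_{j+1})$, then gives
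\[
A(x)\ge\Bigl\lfloor\min\Bigl(\frac{x}{d_{j+1}},c\sqrt{P_{j+1}}\Bigr)\Bigr\rfloor\gg x^\theta.
\]
These two ranges cover all large $x$, and the theorem follows.
\end{proof}

When $r=2$ we have $1/\theta=4+2\sqrt2$, and every non-empty subset sum is exactly divisible by a prime congruent to $3$ modulo $4$. Such a number is neither powerful nor a sum of two squares. This proves Theorem \ref{thrm:Main}(2) and Corollary \ref{crllry:Squares}.

\begin{thebibliography}{99}

\bibitem{AF} N. Alon and G. Freiman, \emph{On sums of subsets of a set of integers}, Combinatorica \textbf{8} (1988), 297--306.

\bibitem{CFP} D. Conlon, J. Fox and H. T. Pham, \emph{Homogeneous structures in subset sums and non-averaging sets}, arXiv:2311.01416.

\bibitem{DSarka} A. Dubickas and P. \v{S}arka, \emph{Infinite sets of integers whose distinct elements do not sum to a power}, J. Integer Seq. \textbf{9} (2006), Article 06.4.8.

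\bibitem{DStank} A. Dubickas and A. Stankevi\v{c}ius, \emph{Sumsets without powerful numbers}, Acta Arith. \textbf{130} (2007), 381--387.

\bibitem{ENS} P. Erd\H{o}s, J.-L. Nicolas and A. S\'ark\"ozy, \emph{Sommes de sous-ensembles}, S\'em. Th\'eor. Nombres Bordeaux (2) \textbf{3} (1991), 55--72.

\bibitem{Halasz} G. Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. \textbf{8} (1977), 197--211.

\bibitem{Luca} F. Luca, \emph{Infinite sets of positive integers whose sums are free of powers}, Rev. Colombiana Mat. \textbf{36} (2002), 67--70.

\bibitem{LS} T. \L{}uczak and T. Schoen, \emph{On the maximal density of sum-free sets}, Acta Arith. \textbf{95} (2000), 225--229.

\bibitem{Maynard} J. Maynard, \emph{Simultaneous small fractional parts of polynomials}, Geom. Funct. Anal. \textbf{31} (2021), 150--179.

\bibitem{NV} H. H. Nguyen and V. H. Vu, \emph{Squares in sumsets}, in: An irregular mind, Bolyai Soc. Math. Stud. \textbf{21} (2010), 491--524.

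\bibitem{Powers} \emph{Subset sums avoiding perfect powers}, preprint (2026), arXiv:2612.28998.

\bibitem{SV} E. Szemer\'edi and V. H. Vu, \emph{Finite and infinite arithmetic progressions in sumsets}, Ann. of Math. (2) \textbf{163} (2006), 1--35.

\end{thebibliography}

\end{document}
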